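\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ti}{\mathcal{T}^{\infty}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}

\title[Nuclearity of Toeplitz-composition $C^*$-algebras]
{Nuclearity of the full Toeplitz algebra and of Toeplitz-composition
$C^*$-algebras with bounded symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

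\begin{document}

\begin{abstract}
Let $\varphi$ be an arbitrary analytic self-map of the unit disk, and let
$\Ti$ be the $C^*$-algebra generated by all Toeplitz operators with bounded
measurable symbols on the Hardy space. We prove that $\Ti$ is nuclear and that
the composition operator $C_\varphi$ satisfies
$C_\varphi^*\Ti C_\varphi\subset\Ti$. It follows that the $C^*$-algebra
generated by $\Ti$ and $C_\varphi$ is nuclear. In particular, the
Toeplitz-composition $C^*$-algebra $\mathcal{TC}_\varphi$ and its quotient
$\mathcal{OC}_\varphi$ by the compact operators are exact for every $\varphi$.
The proofs combine a reduction of operator-valued symbols to scalar symbols
with a stopping time argument for planar Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb{D}$ be the open unit disk, $\T$ its boundary and $H^2$ the Hardy
space. A function $a\in L^\infty(\T)$ defines a Toeplitz operator $T_a$ on
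$H^2$, and an analytic map $\varphi:\mathbb{D}\to\mathbb{D}$ defines a bounded
composition operator $C_\varphi f=f\circ\varphi$. The Toeplitz-composition
$C^*$-algebra $\mathcal{TC}_\varphi$ is generated by $T_z$ and $C_\varphi$, and
$\mathcal{OC}_\varphi$ denotes its quotient by the compact operators.

These algebras have been studied one class of maps at a time. Linear fractional
maps were treated by Kriete, MacCluer and Moorhouse \cite{KMM}, Jury \cite{Ju}
and Quertermous \cite{Q}, and finite Blaschke products fixing the origin by
Hamada and Watatani \cite{HW}. For general finite Blaschke products the
following is known.

\begin{thm}[Hamada \cite{Ha}]\label{thm:Hamada}
Let $R$ be a finite Blaschke product of degree at least two. Then
$\mathcal{OC}_R$ is the Cuntz-Pimsner algebra of a Hilbert bimodule over
$C(\T)$, and hence is nuclear. It is simple exactly when the Julia set of $R$ is
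$\T$, and in that case the degree of $R$ determines it up to isomorphism.
\end{thm}

Behind this theorem is the covariant relation
\begin{equation}\label{eq:Jury}
C_\varphi^*T_aC_\varphi=T_{A_\varphi(a)},
\end{equation}
where $A_\varphi$ is the Aleksandrov operator. It was proved for finite Blaschke
products in \cite{HW,CMS}, and for all inner functions by Jury (see
\cite[Theorem 2.1]{Ha}). If $\varphi$ is not inner, then $C_\varphi^*C_\varphi$
need not be a Toeplitz operator, even modulo compact operators. This happens
already for $\varphi(z)=(1+z)/2$. A theory for general $\varphi$ therefore needs
a larger coefficient algebra. That algebra has to be stable under
$x\mapsto C_\varphi^*xC_\varphi$, and it has to be small enough to be nuclear.

We show that one classical algebra meets both requirements for all $\varphi$ at
once. It is the \emph{full Toeplitz algebra} $\Ti$, generated by all $T_a$ with
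$a\in L^\infty(\T)$.

\begin{thm}\label{thm:intro}
The $C^*$-algebra $\Ti$ is nuclear. For every analytic self-map $\varphi$ of
$\mathbb{D}$ we have $C_\varphi^*\Ti C_\varphi\subset\Ti$, the $C^*$-algebra
generated by $\Ti$ and $C_\varphi$ is nuclear, and $\mathcal{TC}_\varphi$ and
$\mathcal{OC}_\varphi$ are exact.
\end{thm}

No boundary regularity, valence or dynamical condition is imposed on $\varphi$.
The theorem does not say that the subalgebra $\mathcal{TC}_\varphi$ is itself
always nuclear, and we leave that question open.

The first assertion is of independent interest. The quotient of $\Ti$ by its
commutator ideal is $L^\infty(\T)$ \cite[Chapter 7]{D}, but the commutator ideal
is much larger than the compact operators and is poorly understood. Even
membership in $\Ti$ is delicate. Barr\'ia and Halmos \cite{BH} asked in 1982
whether the Ces\`aro operator belongs to it, and this was answered only
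recently, by Sang \cite{Sa} and by Bellavita and Stylogiannis \cite{BS}. On the
Bergman space, Xia \cite{X} described the full Toeplitz algebra by localization
in the hyperbolic metric. We know of no such description on the Hardy space,
and of no earlier proof that $\Ti$ is nuclear, or even exact.

The proof has two parts. In Section \ref{sect:symbols} we show that
operator-valued symbols produce nothing new: a scalar matrix coefficient of a
product of Toeplitz operators with operator-valued symbols lies in $\Ti$. The
unitary dilation of $T_\varphi$ then gives the covariant relation. In Section
\ref{sect:nuclear} we let singular integral operators act on Brownian
martingales, and stop each time one of finitely many conditional moments has
moved by a small amount. Each stopping time gives a type I ideal. A spectral
argument shows that crossing from one of these ideals to the next causes no
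accumulation of error. Section \ref{sect:symbols} is then used again to return
from Brownian motion to the circle.

Several tools are borrowed. Holomorphic martingales as a model for $H^2$ come
from Varopoulos \cite{V}. Partitions of unity with small mean oscillation go
back to Garnett and Jones \cite{GJ} and Uchiyama \cite{U}, and we build ours
with the formula of Coifman and Rochberg \cite{CR}. The sampling in Lemma
\ref{lem:local} is Maurey's empirical method. The averaging in Lemma
\ref{lem:Folner} is modelled on the F{\o}lner argument for crossed products by
$\mathbb{Z}$ \cite[Chapter 4]{BO}.

\section{Preliminaries}

\subsection{Toeplitz-composition $C^*$-algebras}

We write $L^q=L^q(\T)$, and $|B|$ for the normalized Lebesgue measure of
$B\subset\T$. Let $P$ be the projection of $L^2$ onto $H^2$. A function
$a\in L^\infty$ is identified with the corresponding multiplication operator, so
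that $T_a=PaP$.

\begin{defn}
Let $\cS$ be the $C^*$-algebra on $L^2$ generated by $P$ and $L^\infty$. Thus
$\Ti=P\cS P$. For an analytic self-map $\varphi$ of $\mathbb{D}$, let
$\mathcal{TC}^\infty_\varphi$ be the $C^*$-algebra generated by $\Ti$ and
$C_\varphi$.
\end{defn}

Fix a separable infinite dimensional Hilbert space $\cE$. On
$L^2(\cE)=L^2\otimes\cE$ we write $P$ for $P\otimes1$. A function
$\ba\in L^\infty(\cE)$ is regarded as the operator $f\mapsto f\ba$ from $L^2$ to
$L^2(\cE)$, and $\ba^*$ is the adjoint of this operator.

\subsection{Nuclear $C^*$-algebras}

A $C^*$-algebra $A$ is \emph{nuclear} if the maximal and minimal $C^*$-norms on
$A\odot D$ agree for every unital $C^*$-algebra $D$. We use the following facts
from \cite{BO}, none of which requires separability.

Type I algebras are nuclear. Nuclearity passes to ideals, corners and quotients.
Nuclear algebras are exact, and exactness passes to subalgebras and quotients.
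If $\Psi$ is unital and completely positive, then $\Psi\otimes\mathrm{id}_D$ is
contractive for the maximal norms.

A \emph{representation} of a Hilbert bimodule $X$ over $A$ consists of a
homomorphism $\pi$ of $A$ and a linear map $t$ on $X$ with
$t(\xi)^*t(\xi')=\pi(\langle\xi,\xi'\rangle)$ and $\pi(a)t(\xi)=t(a\xi)$. The
Toeplitz-Pimsner algebra $\mathcal{T}_X$ is generated by the universal
representation. It is nuclear whenever $A$ is nuclear \cite[Theorem 7.2]{K}.

\subsection{Estimates from harmonic analysis}

An \emph{arc} is a nonempty connected open subset of $\T$, possibly $\T$ itself.
Lengths and distances are normalized in the same way as the measure. Put
\[
Mg(s)=\sup_{J\ni s}\frac1{|J|}\int_J|g|,\qquad
\|b\|_{BMO}=\sup_J\inf_{c\in\mathbb{C}}\frac1{|J|}\int_J|b-c|,
\]
where $J$ runs over arcs. The function $Mg$ is lower semicontinuous, and
$|\{Mg>\theta\}|\le C\|g\|_1/\theta$. We also need the following results, in
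which $C$ and $K_G$ are absolute constants.

\begin{enumerate}
\item[(H1)] $\|Pb-bP\|\le C\|b\|_{BMO}$ for $b\in L^\infty$ \cite{CRW}.
\item[(H2)] If $0\ne g\in L^1$, then
$|J|^{-1}\int_J(\log Mg-\inf_J\log Mg)\le C$ for every arc $J$ \cite{CR}.
\item[(H3)] Let $1<q<\infty$ and let $\mathcal{C}_q$ be the Schatten class of
operators between two Hilbert spaces. Then $P$ is bounded on
$L^q(\T;\mathcal{C}_q)$, with a bound depending only on $q$ \cite{BGM,Bo}. In
particular it is bounded on $L^q(\cE)$.
\item[(H4)] If $x_j,y_k$ are finitely many vectors in the unit ball of a Hilbert
space, then the matrix $(\langle x_j,y_k\rangle)$ is $K_G$ times a convex
combination of matrices $(\alpha_j\beta_k)$ with $|\alpha_j|,|\beta_k|\le1$.
\item[(H5)] If $X$ is compact and $T$ is a bounded operator from $C(X)$ to a
Hilbert space, then $\|Tf\|\le2\|T\|\,\|f\|_{L^2(\nu)}$ for some probability
measure $\nu$ on $X$.
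\end{enumerate}
The last two are Grothendieck's theorem and its little version; see \cite{Pi}.

\subsection{Invariant subspaces of unitary operators}

Call a unitary operator $U$ on a separable Hilbert space \emph{absolutely
continuous} if its spectral measure is absolutely continuous.

\begin{defn}
For such $U$, let $\cM(U)$ be the $C^*$-algebra generated by the commutant of
$U$ and the projections onto the closed subspaces $\cK$ with $U\cK\subset\cK$.
\end{defn}

\begin{lem}\label{lem:Wold}
Let $U$ be an absolutely continuous unitary operator.
\begin{enumerate}
\item If $Q$ is the projection onto an invariant subspace of $U$, then there is
a $*$-homomorphism $\cS\to\cM(U)$ with $a\mapsto a(U)$ and $P\mapsto Q$.
\item If $U$ is multiplication by $z$ on $L^2(\cE)$, then $\cM(U)$ is generated
by $P$ and the commutant of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cK$ be the range of $Q$ and put $\mathcal{W}=\cK\ominus U\cK$. By the Wold
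decomposition, the space is the orthogonal sum of three reducing subspaces:
$\bigoplus_{n\in\mathbb{Z}}U^n\mathcal{W}$, a subspace on which $Q=1$, and a
subspace on which $Q=0$. On the first, $Q$ projects onto
$\bigoplus_{n\ge0}U^n\mathcal{W}$.

(1) On the first summand take a multiple of the identity representation. The
strong limits of $z^{-n}yz^n$ and $z^nyz^{-n}$ define $*$-homomorphisms
$\cS\to L^\infty$ which fix $L^\infty$ and send $P$ to $1$ and $0$ respectively.
On the other two summands, compose these with the functional calculus of $U$.

(2) Take a partial isometry $\theta$ from $\cE$ onto $\mathcal{W}$ and put
$\Theta(z^n\otimes e)=U^n\theta e$. Then $\Theta$ and $Q-\Theta P\Theta^*$
commute with $U$.
\end{proof}

\subsection{Brownian motion}\label{sub:BM}

We refer to \cite{RY} for stochastic calculus. Let $Z_t$ be planar Brownian
motion started at $0$ and stopped when it reaches $\T$. Let
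$(\cF_t)_{0\le t\le\infty}$ be the augmented Brownian filtration, stopped at the
same time, and let $L^2(\Omega)$ be the $L^2$ space of $\cF_\infty$. The exit
point $\zeta=Z_\infty$ is uniformly distributed. Hence multiplication by $\zeta$
is an absolutely continuous unitary operator $U_0$ on $L^2(\Omega)$.

Every $f\in L^2(\Omega)$ has a unique orthogonal decomposition
\[
f=\mathbb{E}f+\int_0^\infty f'\,dZ+\int_0^\infty f''\,d\overline Z
\]
with predictable $f',f''$. For a stopping time $\tau$ with values in
$[0,\infty]$, let $E_\tau$ be the conditional expectation onto $\cF_\tau$, and
put
\[
Q_\tau^-f=\int_\tau^\infty f'\,dZ,\qquad Q_\tau^+=Q_\tau^-+E_\tau .
\]
All these operators are orthogonal projections which multiply $f'$ and $f''$ by
indicator processes, so they commute with each other. Moreover $Q_\tau^\pm$
commutes with $L^\infty(\cF_\tau)$. If $\sigma\le\tau$, then
$\Gamma=Q_\tau^+-Q_\sigma^+$ is the projection
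$f\mapsto\int_\sigma^\tau f''\,d\overline Z$, and
\begin{equation}\label{eq:rel}
Q_\sigma^\pm-Q_\tau^-=Q_\sigma^\pm E_\tau,\qquad
\Gamma=\Gamma E_\tau,\qquad Q_\sigma^+\Gamma=0 .
\end{equation}

Suppose that $f''=0$ after $\tau$, and put $f_t=E_tf$. Since
$\langle Z,Z\rangle=0$, It\^o's formula gives
$d(Z_tf_t)=(f_t+Z_tf'_t)\,dZ_t$ after $\tau$. It follows that the ranges of
$Q_\tau^+$ and $Q_\tau^-$ are invariant under $U_0$. By Lemma \ref{lem:Wold}
there are $*$-homomorphisms
\[
\cS\ni y\mapsto y_\tau^\pm\in\cM(U_0),\qquad
a_\tau^\pm=a(\zeta),\quad P_\tau^\pm=Q_\tau^\pm ,
\]
and their images commute with $L^\infty(\cF_\tau)$.

Finally let $V_0:L^2\to L^2(\Omega)$ be the isometry $V_0f=f(\zeta)$. It\^o's
formula for $Z^n$ and $\overline Z^n$ gives $Q_0^+V_0=V_0P$. Thus
$y_0^+V_0=V_0y$ for all $y\in\cS$.

\section{Operator-valued symbols and a covariant relation}\label{sect:symbols}

We shall approximate operators involving vector-valued symbols first on a single
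arc, outside a small exceptional set. The next lemma will glue these
approximations together. In this section $C$ denotes absolute constants.

\begin{lem}\label{lem:partition}
For every $\eps>0$ there is $\eta>0$ with the following property. Suppose that
each arc $I$ is given a measurable subset $B_I$ with $|B_I|\le\eta|I|$. Then
there are disjoint countable sets $\Lambda_1,\dots,\Lambda_4$ and, for $\alpha$
in their union, arcs $I_\alpha$ and measurable functions $f_\alpha\ge0$ such
that, up to null sets,
\begin{enumerate}
\item $\sum_\alpha f_\alpha=1$;
\item $G_\alpha=\{f_\alpha>0\}$ is contained in
$I_\alpha\setminus B_{I_\alpha}$, and for each $j$ the sets $G_\alpha$,
$\alpha\in\Lambda_j$, are pairwise disjoint;
\item $\|PF_j-P_j\|\le\eps$, where $F_j=\sum_{\alpha\in\Lambda_j}f_\alpha$ and
$P_j=\sum_{\alpha\in\Lambda_j}1_{G_\alpha}Pf_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
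We first attach to each open set $O\subset\T$ a family $\mathcal{W}(O)$ of arcs
and functions $h_I$ with $\sum_Ih_I=1_O$. If $O=\T$, take the single arc $\T$,
call it even, and put $h_\T=1$. Otherwise parametrize each component $(a,b)$ of
$O$ by $t=\log\frac{s-a}{b-s}$. For $l\in\mathbb{Z}$ take $I=\{|t-l|<1\}$ and
$h_I=(1-|t-l|)_+$, and give $I$ the parity of $l$. Arcs of the same parity are
disjoint, $|I|\le C\dist(I,O^c)$, and
\begin{equation}\label{eq:Lip}
\Big|\frac{d}{ds}\sum_Ic_Ih_I(s)\Big|\le\frac{C}{\dist(s,O^c)}
\qquad(s\in O,\ |c_I|\le1).
\end{equation}
Put $B(O)=\bigcup_{I\in\mathcal{W}(O)}B_I$. If an arc $J$ meets both $O^c$ and
$I\in\mathcal{W}(O)$, then $|I|\le C|J|$. Therefore $|B(O)|\le2\eta$, and
$M1_{B(O)}\le C\eta$ on $O^c$.

Let $0<\gamma<1/2$ be small, and choose $\eta$ so that these two bounds are at
most $\gamma^4$. Put $O_0=O_1=O_2=\T$ and, recursively,
\[
B_k=B(O_k),\qquad
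O_k=\bigcup_{i=1}^3\{M1_{B_{k-i}}>\gamma^{4-i}\}\quad(k\ge3).
\]
Then $B_k\subset O_{k+3}$ up to a null set, and $|O_3|\le C\gamma$. If
$s\notin O_k$, then $M1_{B_{k+1-i}}(s)\le\gamma\cdot\gamma^{4-i}$ for $i=1,2,3$.
In particular $O_{k+1}\subset O_k$.

Suppose that $M1_B(s)\le\gamma\theta$ at some point $s$ of an arc $J$. An arc
which meets $J$ and in which $B$ has density greater than $\theta$ must be
shorter than $J$, as one sees by taking its union with $J$. So it lies in the
triple $3J$, and the weak type inequality gives
$|J\cap\{M1_B>\theta\}|\le C|B\cap3J|/\theta\le C\gamma|J|$. Hence, with
$\beta=C\gamma$, which we may assume is less than $1/2$,
\begin{equation}\label{eq:sparse}
|J\cap O_{k+1}|\le\beta|J|\qquad\text{whenever }J\not\subset O_k .
\end{equation}
Applying this to arcs slightly larger than the components of $O_k$, we get
$|O_{k+1}|\le\beta|O_k|$ for $k\ge3$. Thus $|O_k|\to0$.

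Define
\[
u_k=\Big(1+\frac{\log M1_{O_{k+1}}}{\log(1/\beta)}\Big)_+\qquad(k\ge1).
\]
By \eqref{eq:sparse} we have $1_{O_{k+1}}\le u_k\le1_{O_k}$. By (H2), the
average of $u_k-\inf_Ju_k$ over any arc $J$ is at most
$\kappa=C/\log(1/\beta)$. For $\alpha=(k,I)$ with $k\ge0$ and
$I\in\mathcal{W}(O_k)$, put
\[
I_\alpha=I,\qquad f_\alpha=h_I\,(u_{k+1}-u_{k+2}).
\]
This function vanishes outside $I\cap(O_{k+1}\setminus O_{k+3})$. Divide the
indices into four classes by the parities of $k$ and $I$. Since $u_1=1$ and
$u_k\to0$ almost everywhere, (1) and (2) hold.

Let $b=\sum_\alpha c_\alpha f_\alpha$ with $|c_\alpha|\le1$. We claim that
$\|b\|_{BMO}\le C(\kappa+\beta)$. Write $b=\sum_k\psi_k(u_{k+1}-u_{k+2})$, where
$\psi_k=\sum_Ic_{(k,I)}h_I$. Given an arc $J$, let $k\ge2$ be the largest index
with $J\subset O_k$. On $J$ we have $u_l=1$ for $l<k$, so
\[
|b-\psi_{k-2}(1-u_k)-\psi_{k-1}u_k|\le2u_{k+1}\qquad\text{on }J .
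\]
The average of $u_{k+1}$ over $J$ is at most $\kappa$, because $u_{k+1}$
vanishes at a point of $J$. The function $u_k$ is within $\kappa$ of a constant
in the mean over $J$. Finally let $l\in\{k-2,k-1\}$. If $O_l=\T$, then $\psi_l$
is constant. Otherwise apply \eqref{eq:sparse} to an arc obtained by extending
$J\subset O_{l+1}$ until it meets $O_l^c$. This gives
$|J|\le\beta(|J|+\dist(J,O_l^c))$, so by \eqref{eq:Lip} the oscillation of
$\psi_l$ on $J$ is at most $C\beta$. The claim follows.

Now fix $j$, choose independent random signs $\omega_\alpha$ for
$\alpha\in\Lambda_j$, and put $u=\sum\omega_\alpha1_{G_\alpha}$ and
$b=\sum\omega_\alpha f_\alpha$. Then $uPb=F_jP+u(Pb-bP)$, and the weak
expectation of $uPb$ is $P_j$. By the claim and (H1), both $P_j$ and $PF_j$ are
within $C(\kappa+\beta)$ of $F_jP$. For small $\gamma$ this proves (3).
\end{proof}

\begin{lem}\label{lem:Lusin}
Let $I$ be an arc and $T$ a bounded operator from $L^2(I)$ to a Hilbert space.
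Suppose that $\|Tf\|\le\delta|I|^{1/2}$ whenever $|f|\le1$. Then for each
$\eta>0$ there is $B\subset I$ with $|B|\le\eta|I|$ and
$\|T1_{I\setminus B}\|\le2\delta\eta^{-1/2}$.
\end{lem}

\begin{proof}
By (H5) there is a probability measure $\nu$ on $\overline I$ such that
$\|Tf\|^2\le4\delta^2|I|\int|f|^2d\nu$ for continuous $f$. Approximating in
$L^2$ of the sum of $\nu$ and Lebesgue measure, we extend this to bounded Borel
functions. Since $Tf$ does not change when $f$ is altered on a Lebesgue null
set, we may replace $\nu$ by its absolutely continuous part. If $g$ is the
density of that part, take $B=\{g>1/(\eta|I|)\}$.
\end{proof}

The point of the next lemma is that $n$ depends on neither the arc nor the
symbols.

\begin{lem}\label{lem:local}
For every $\delta>0$ there is $n\in\mathbb{N}$ such that the following hold for
every arc $I$ and all $\ba,\bv$ in the unit ball of $L^\infty(\cE)$.
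\begin{enumerate}
\item There are $v_i,a_i$ in the unit ball of $L^\infty$ such that
\[
\Big\|\Big(\bv^*P\ba-\frac{K_G}{n}\sum_{i=1}^nv_iPa_i\Big)f\Big\|_{L^2(I)}
\le\delta|I|^{1/2}\qquad(|f|\le1_I).
\]
\item There are $\bv_1,\dots,\bv_n$ in the unit ball of $L^\infty(\cE)$ such
that $R=\sum_l\bv_l\bv_l^*$ is a projection and
\[
\|(1-R)P\ba f\|_{L^2(I;\cE)}\le\delta|I|^{1/2}\qquad(|f|\le1_I).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\|\cdot\|_q$ denote the $L^q$ norm on $I$ for Lebesgue measure divided by
$|I|$. The bounds (H3) hold in these norms for functions supported in $I$.

(1) We may replace $\ba$ and $\bv$ by simple functions with values in the unit
ball which are close to them in $\|\cdot\|_4$. By (H3), this changes
$\bv^*P\ba f$ arbitrarily little in $\|\cdot\|_2$, uniformly in $f$. For simple
functions, (H4) gives $\bv^*P\ba=K_G\,\mathbb{E}[vPa]$, where $(v,a)$ is a
random pair taking finitely many values and $|v|,|a|\le1$. Take $n$ independent
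copies $(v_i,a_i)$ and let $T=\bv^*P\ba-K_Gn^{-1}\sum v_iPa_i$. Put
$\|T\|_{\infty,1}=\sup\{\|Tf\|_1:|f|\le1_I\}$. By symmetrization,
\[
\mathbb{E}\|T\|_{\infty,1}\le2K_G\,\mathbb{E}\ 2^{-n}\!\!
\sum_{\omega\in\{\pm1\}^n}
\Big\|\frac1n\sum_i\omega_iv_iPa_i\Big\|_{\infty,1}.
\]
Fix the $v_i,a_i$, and for each $\omega$ take functions
$|f_\omega|,|g_\omega|\le1_I$. Consider the $n\times2^n$ matrices
\[
X(s)_{i\omega}=(n2^n)^{-1/2}a_i(s)f_\omega(s),\qquad
Y(s)_{i\omega}=(n2^n)^{-1/2}\omega_i\overline{v_i(s)}g_\omega(s).
\]
The matrix $X(s)$ has rank at most one, so $\|X(s)\|_{\mathcal{C}_{4/3}}\le1$.
The matrix $(2^{-n/2}\omega_i)$ has orthonormal rows, so
$\|Y(s)\|\le n^{-1/2}$ and $\|Y(s)\|_{\mathcal{C}_4}\le n^{-1/4}$. By (H3) with
$q=4/3$,
\[
\Big|2^{-n}\sum_\omega\frac1{|I|}\int_I\overline{g_\omega}\,
\frac1n\sum_i\omega_iv_iP(a_if_\omega)\Big|
=\Big|\frac1{|I|}\int_I\tr\big(Y^*\,PX\big)\Big|\le Cn^{-1/4}.
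\]
Taking the supremum over all $f_\omega,g_\omega$, we see that some sample has
$\|T\|_{\infty,1}\le Cn^{-1/4}$. Also $\|Tf\|_4\le C$ for $|f|\le1_I$. Hence
$\|Tf\|_2\le\|Tf\|_1^{1/3}\|Tf\|_4^{2/3}\le Cn^{-1/12}$, and (1) holds for all
large $n$.

(2) Choose $|f_1|,|f_2|,\ldots\le1_I$ successively, for as long as possible, so
that $\|d_l\|_2>\delta$. Here $\xi_l=P(\ba f_l)$, and $d_l(s)$ is the distance
in $\cE$ from $\xi_l(s)$ to the span of $\xi_1(s),\dots,\xi_{l-1}(s)$. Suppose
that $r$ functions have been chosen. Since $\|d_l\|_4\le\|\xi_l\|_4\le C$,
H\"older's inequality gives $\|d_l\|_{4/3}\ge\delta^2/C$.

Let $\Xi(s):\mathbb{C}^r\to\cE$ have the columns $\xi_l(s)$. With respect to the
Gram-Schmidt vectors of these columns, the diagonal entries of $\Xi(s)$ are the
$d_l(s)$. So $\sum_ld_l(s)^{4/3}\le\|\Xi(s)\|_{\mathcal{C}_{4/3}}^{4/3}$. On the
other hand, $\Xi$ is the image under $P$ of the function with columns $\ba f_l$,
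whose values have rank at most one and norm at most $r^{1/2}$. Therefore (H3)
gives
\[
r(\delta^2/C)^{4/3}\le Cr^{2/3}.
\]
Thus the process stops with $r\le C\delta^{-8}$. Let $\bv_l(s)$ be the
Gram-Schmidt vectors of the $\xi_l(s)$, with $\bv_l(s)=0$ if $d_l(s)=0$ or
$l>r$. The estimate in (2) says exactly that the process cannot be continued.
\end{proof}

\begin{thm}\label{thm:absorb}
Let $U$ be an absolutely continuous unitary operator on $\mathcal{H}$, and let
$V:L^2\to\mathcal{H}$ be a bounded operator with $UV=Vz$. Then
$V^*\cM(U)V\subset\cS$.
\end{thm}

\begin{proof}
The operator $U$ is a direct summand of multiplication by $z$ on $L^2(\cE)$, and
the generators of $\cM(U)$ may be extended by zero. So we may assume that $U$ is
this multiplication operator. Then $V$ is given by a function in
$L^\infty(\cE)$, and the commutant of $U$ consists of the bounded measurable
operator-valued functions.

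Let $\ba,\bv$ be in the unit ball of $L^\infty(\cE)$ and let $\eps>0$. Take
$\eta$ from Lemma \ref{lem:partition}, put $\delta=\eps\eta^{1/2}/2$, and take
$n$ from Lemma \ref{lem:local}.

We first show that $\bv^*P\ba\in\cS$. By Lemmas \ref{lem:local}(1) and
\ref{lem:Lusin}, each arc $I$ has symbols $v_{I,i},a_{I,i}$ and a subset $B_I$
with $|B_I|\le\eta|I|$ such that
\[
\Big\|1_I\Big(\bv^*P\ba-\frac{K_G}n\sum_iv_{I,i}Pa_{I,i}\Big)
1_{I\setminus B_I}\Big\|\le\eps .
\]
Apply Lemma \ref{lem:partition} to these sets. Put
$v_{j,i}=\sum_{\alpha\in\Lambda_j}1_{G_\alpha}v_{I_\alpha,i}$, and define
$a_{j,i}$ in the same way. The operator
$\bv^*P_j\ba-K_Gn^{-1}\sum_iv_{j,i}P_ja_{j,i}$ is block diagonal with respect to
the sets $G_\alpha$, $\alpha\in\Lambda_j$, and each block has norm at most
$\eps$. Replacing $P_j$ by $PF_j$ and summing over $j$, we obtain
\[
\Big\|\bv^*P\ba-\frac{K_G}n\sum_{j=1}^4\sum_{i=1}^nv_{j,i}PF_ja_{j,i}\Big\|
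\le4(2+K_G)\eps .
\]
Hence $\bv^*P\ba\in\cS$.

Let $\mathcal{X}$ be the closed linear span of the operators $\bv y$ with
$\bv\in L^\infty(\cE)$ and $y\in\cS$. We next show that $P\ba\in\mathcal{X}$.
Repeat the construction with Lemma \ref{lem:local}(2) in place of (1). It gives
projections $R_I$, a new partition, and projections
$R_j=\sum_{\alpha\in\Lambda_j}1_{G_\alpha}R_{I_\alpha}$ with
$\|(1-R_j)P_j\ba\|\le\eps$. Therefore
\[
\Big\|P\ba-\sum_{j=1}^4R_jP\ba F_j\Big\|\le8\eps .
\]
Each $R_j$ has the form $\sum_{l=1}^n\bv_l\bv_l^*$ with
$\bv_l\in L^\infty(\cE)$. So
$R_jP\ba F_j=\sum_l\bv_l(\bv_l^*P\ba)F_j$ belongs to $\mathcal{X}$ by the first
step, and $P\ba\in\mathcal{X}$.

It follows that $P\mathcal{X}\subset\mathcal{X}$. The commutant of $U$ also
leaves $\mathcal{X}$ invariant. By Lemma \ref{lem:Wold}(2) we get
$\cM(U)V\subset\mathcal{X}$, and clearly $V^*\mathcal{X}\subset\cS$.
\end{proof}

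We can now prove the substitute for \eqref{eq:Jury}.

\begin{thm}\label{thm:covariant}
Let $\varphi$ be an analytic self-map of $\mathbb{D}$. Then
$C_\varphi^*\Ti C_\varphi\subset\Ti$.
\end{thm}

\begin{proof}
Using the boundary values of $\varphi$, define a unimodular function on $\T^2$
by
\[
\Phi(s,t)=\frac{\varphi(s)+t}{1+\overline{\varphi(s)}\,t}.
\]
It is bounded and analytic in $t$, with value $\varphi(s)$ at $t=0$. Let $E$ be
the projection of $L^2$ onto the constants, so that $1\otimes E$ is integration
in $t$. Then $(1\otimes E)\Phi^n=\varphi^n\otimes1$ for $n\ge0$, and
$\iint\Phi^n=\varphi(0)^n$. Thus the distribution of $\Phi$ is the harmonic
measure at $\varphi(0)$. Consequently, multiplication by $\Phi$ is an absolutely
continuous unitary operator $U$ on $L^2(\T^2)$, and $Vf=f\circ\Phi$ is a bounded
operator with $UV=Vz$. We have
\[
(1\otimes E)Vf=(C_\varphi f)\otimes1
\]
for analytic polynomials $f$, and hence for all $f\in H^2$.

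The subspaces $\cK_1=L^2\otimes zH^2$ and $\cK_2=\cK_1\oplus(H^2\otimes1)$ are
invariant under $U$. The difference of their projections is $P\otimes E$, which
therefore belongs to $\cM(U)$. For $a\in L^\infty$ the operator $a\otimes1$
commutes with $U$, so $T_a\otimes E\in\cM(U)$. Hence $x\otimes E\in\cM(U)$ for
all $x\in\Ti$. By Theorem \ref{thm:absorb},
\[
C_\varphi^*xC_\varphi=PV^*(x\otimes E)VP\in P\cS P=\Ti. \qedhere
\]
\end{proof}

\section{Nuclearity}\label{sect:nuclear}

We use the notation of Subsection \ref{sub:BM}. A \emph{word} is a finite formal
product of letters, each of which is $P$ or an element of the unit ball of
$L^\infty$. It defines a contraction in $\cS$. We write $|w|$ for the length of
$w$. A \emph{subword} is a possibly empty string of consecutive letters.

If two homomorphisms $\pi_1,\pi_2$ of $\cS$ agree on $L^\infty$, then
\begin{equation}\label{eq:tele}
\pi_1(w)-\pi_2(w)=\sum_{w=w'Pw''}\pi_1(w')\big(\pi_1(P)-\pi_2(P)\big)\pi_2(w''),
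\end{equation}
where the sum runs over the occurrences of $P$ in $w$.

For a stopping time $\tau$ put $m_\tau(w)=E_\tau(w_\tau^-1)$. Since $w_\tau^-$
is a contraction commuting with $L^\infty(\cF_\tau)$,
\begin{equation}\label{eq:moment}
E_\tau w_\tau^-E_\tau=m_\tau(w)E_\tau,\qquad |m_\tau(w)|\le1 .
\end{equation}

\begin{lem}\label{lem:stopping}
Let $W$ be a finite set of words, closed under taking subwords, and let
$\delta>0$. There are stopping times $0=\tau_0\le\tau_1\le\cdots$ and constants
$C_0>0$ and $0<\theta<1$ such that
\begin{enumerate}
\item $|m_{\tau_k}(w)-m_{\tau_{k-1}}(w)|\le\delta$ for $w\in W$ and $k\ge1$;
\item $\mathbb{P}(\tau_{k+l}<\infty\mid\cF_{\tau_k})\le C_0\theta^{2l}$ for
$k,l\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a stopping time $\sigma$ let $X^\sigma_t=(E_t(w_\sigma^-1))_{w\in W}$. This
is a continuous martingale in $\mathbb{C}^W$. Since $w_\sigma^-$ is a
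contraction commuting with $L^\infty(\cF_\sigma)$, we have
$E_\sigma|X_\infty^\sigma|^2\le\#W$. For $\tau\ge\sigma$, formulas
\eqref{eq:rel}, \eqref{eq:tele} and \eqref{eq:moment} give
\[
m_\tau(w)=E_\tau(w_\sigma^-1)
-\sum_{w=w'Pw''}m_\tau(w')\,E_\tau\big((Pw'')_\sigma^-1\big).
\]
By induction on $|w|$, there is a polynomial map $p$ of $\mathbb{C}^W$,
depending only on $W$, such that
\[
(m_\tau(w))_{w\in W}=p(X^\sigma_\tau)\qquad\text{whenever }\sigma\le\tau .
\]
The process $Y_t=p(X^0_t)$ is continuous on $[0,\infty]$. Put
\[
\tau_k=\inf\{t\ge\tau_{k-1}:|Y_t-Y_{\tau_{k-1}}|\ge\delta\},
\]
with $\inf\emptyset=\infty$. Then (1) holds, and
$|Y_{\tau_k}-Y_{\tau_{k-1}}|=\delta$ when $\tau_k<\infty$.

Fix $k$ and write $X=X^{\tau_k}$, so that $Y_{\tau_i}=p(X_{\tau_i})$ for
$i\ge k$. By Doob's inequality, conditionally on $\cF_{\tau_k}$, the path
$(X_t)_{t\ge\tau_k}$ stays in the ball of radius $2(\#W)^{1/2}$ with probability
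at least $3/4$. The map $p$ is Lipschitz on this ball. So on this event
$|X_{\tau_i}-X_{\tau_{i-1}}|\ge\delta'$ whenever $i>k$ and $\tau_i<\infty$,
where $\delta'>0$ depends only on $W$ and $\delta$. By orthogonality of
increments, $E_{\tau_k}\sum_{i>k}|X_{\tau_i}-X_{\tau_{i-1}}|^2\le\#W$. Hence
\[
\mathbb{P}(\tau_{k+l}<\infty\mid\cF_{\tau_k})\le\frac14+\frac{\#W}{l\delta'^2}.
\]
This is at most $1/2$ for a value of $l$ independent of $k$. Iterating gives
(2).
\end{proof}

\begin{lem}\label{lem:layer}
Let $\sigma\le\tau$ be stopping times and $\Gamma=Q_\tau^+-Q_\sigma^+$. If
$|m_\tau(v)-m_\sigma(v)|\le\delta$ for all subwords $v$ of $w$, then
$\|(w_\sigma^+-w_\tau^-)\Gamma\|\le|w|\delta$.
\end{lem}

\begin{proof}
By \eqref{eq:rel}, \eqref{eq:tele} and \eqref{eq:moment},
\[
(w_\sigma^+-w_\tau^-)\Gamma
=\sum_{w=w'Pw''}(w')_\sigma^+\,Q_\sigma^+\,m_\tau(w'')\,\Gamma .
\]
Since $Q_\sigma^+m_\sigma(w'')\Gamma=m_\sigma(w'')Q_\sigma^+\Gamma=0$, each term
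has norm at most $\delta$.
\end{proof}

The next lemma reduces the infinite sequence $(\tau_k)$ to windows of finite
length $r$. Put $\tau_j=0$ for $j<0$, and let $N=\#\{k\ge1:\tau_k<\infty\}$,
which is finite almost surely. For $r\in\mathbb{N}$ and $j\in\mathbb{Z}$ put
\[
\chi_j=r^{-1/2}1_{\{j\le N<j+r\}} .
\]
Then $\sum_j\chi_j^2=1$. Also $\tau_{j+r}=\infty$ wherever $\chi_j\ne0$, so
$E_{\tau_{j+r}}\chi_j=\chi_j$ as operators.

\begin{lem}\label{lem:Folner}
There is a constant $C_1$, independent of $r$, such that
\[
\sum_{j\in\mathbb{Z}}\|Q_{\tau_j}^+\chi_jf-\chi_jQ_0^+f\|^2
\le\frac{C_1^2}{r}\|f\|^2\qquad(f\in L^2(\Omega)).
\]
\end{lem}

\begin{proof}
Here $C$ denotes constants depending only on $C_0$ and $\theta$. Let $e_l$ be
multiplication by $1_{\{N=l\}}$. Lemma \ref{lem:stopping}(2) and the conditional
Cauchy-Schwarz inequality give $\|E_{\tau_k}e_l\|\le C\theta^{l-k}$ for
$l\ge k\ge0$. We have $e_l=e_lE_{\tau_{l+1}}$, and $E_{\tau_{l+1}}$ commutes
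with $Q_0^+$. Therefore $\|e_lQ_0^+e_{l'}\|\le C\theta^{|l-l'|}$ for $l'>l$, and
by taking adjoints for all $l,l'$.

Let $\chi_j(l)$ be the value of $\chi_j$ on $\{N=l\}$. Then
$\sum_j|\chi_j(l)-\chi_j(l')|^2\le2|l-l'|/r$. By the inequalities of Minkowski
and Young,
\[
\sum_j\|(Q_0^+\chi_j-\chi_jQ_0^+)f\|^2
\le\frac Cr\sum_l\Big(\sum_{l'}|l-l'|^{1/2}\theta^{|l-l'|}\|e_{l'}f\|\Big)^2
\le\frac Cr\|f\|^2 .
\]
The projection $Q_{\tau_j}^+-Q_0^+$ is zero for $j\le0$ and is dominated by
$E_{\tau_j}$ for $j\ge1$. It remains to note that
\[
\sum_{j\ge1}\|E_{\tau_j}\chi_jf\|^2
\le\frac Cr\sum_{j\ge1}\Big(\sum_{l\ge j}\theta^{l-j}\|e_lf\|\Big)^2
\le\frac Cr\|f\|^2. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:nuclear}
The $C^*$-algebras $\cS$ and $\Ti$ are nuclear.
\end{thm}

\begin{proof}
Since $\Ti$ is a corner of $\cS$, it suffices to treat $\cS$. Let $D$ be a
unital $C^*$-algebra and let
\[
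x=\sum_\nu w_\nu\otimes d_\nu\in\cS\odot D
\]
be a nonzero self-adjoint element, where the $w_\nu$ are finitely many words.
Put $\rho=\|x\|_{\min}$. By density and the $C^*$-identity, it is enough to
prove that $\|x\|_{\max}\le\rho$.

\emph{Step 1: the choice of stopping times.}
Put $\Lambda=\sum_\nu(1+|w_\nu|)\|d_\nu\|$ and fix $\eps>0$. Take a continuous
function $\psi:\mathbb{R}\to[0,1]$ with $\psi(t)=0$ for $|t|\le\rho$ and
$\psi(t)=1$ for $|t|\ge\rho+\eps$. Take a polynomial $g$ with
$|\psi-g|\le\eps/(4\Lambda)$ on $[-\Lambda,\Lambda]$. For each initial subword
$w'$ of one of the $w_\nu$, expand
\begin{equation}\label{eq:expand}
g(x)(w'\otimes1)=\sum_\mu v_\mu\otimes c_\mu
\end{equation}
as a finite sum with words $v_\mu$ and $c_\mu\in D$. Let $W$ be the set of all
subwords of all the words which occur. Choose $\delta>0$ so that
$\delta\sum_\mu|v_\mu|\,\|c_\mu\|\le\eps/(4\Lambda)$ for each of these
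expansions. Let $(\tau_k)$ be given by Lemma \ref{lem:stopping} for $W$ and
$\delta$, and fix $r\in\mathbb{N}$.

\emph{Step 2: type I ideals.}
Let $\mathcal{H}=\bigoplus_{j\in\mathbb{Z}}L^2(\Omega)$ and
$\mathcal{N}=\cM(\bigoplus_jU_0)$. For $0\le i\le r$ and $y\in\cS$ put
\[
\mathbf{E}_i=\bigoplus_jE_{\tau_{j+i}},\qquad
\pi_i^\pm(y)=\bigoplus_jy^\pm_{\tau_{j+i}} .
\]
The projections $\pi_i^\pm(P)$ have invariant ranges, and $\mathbf{E}_i$ is
their difference. So all these operators belong to $\mathcal{N}$.

Let $\mathcal{L}_i$ be the commutant in $\mathcal{N}$ of the algebra
$\prod_jL^\infty(\cF_{\tau_{j+i}})$. It contains $\mathbf{E}_i$ and
$\pi_i^\pm(\cS)$. The algebra $\prod_jL^\infty(\cF_{\tau_{j+i}})$ is maximal
abelian on the range of $\mathbf{E}_i$, so
$\mathbf{E}_i\mathcal{L}_i\mathbf{E}_i$ is commutative. Hence the closed ideal
$\mathcal{I}_i$ of $\mathcal{L}_i$ generated by $\mathbf{E}_i$ is of type I, and
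is nuclear.

Represent $\mathcal{N}\otimes_{\max}D$ faithfully on a Hilbert space, and let
$q_i$ be the projection onto the closed span of the ranges of the operators in
$\mathcal{I}_i\otimes1$. It commutes with $\mathcal{L}_i\odot D$, and it is the
strong limit of $u_\lambda\otimes1$ for an approximate unit $(u_\lambda)$ of
$\mathcal{I}_i$. Put $x_i^\pm=(\pi_i^\pm\otimes\mathrm{id})(x)$. The elements
$x_i^\pm(u_\lambda\otimes1)$ lie in $\mathcal{I}_i\odot D$ and have minimal norm
at most $\rho$. Since $\mathcal{I}_i$ is nuclear, we conclude that
\begin{equation}\label{eq:rho}
\|x_i^\pm q_i\|\le\rho .
\end{equation}

\emph{Step 3: passing from $i-1$ to $i$.}
Let $1\le i\le r$, and put $\Gamma=\pi_i^+(P)-\pi_{i-1}^+(P)$. Then
$\Gamma=\Gamma\mathbf{E}_i=\mathbf{E}_i\Gamma$. By \eqref{eq:tele}, the
self-adjoint element $\Delta=x_i^+-x_{i-1}^+$ is
\begin{equation}\label{eq:Delta}
\Delta=\sum_\nu\ \sum_{w_\nu=w'Pw''}
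\pi_{i-1}^+(w')\,\Gamma\,\pi_i^+(w'')\otimes d_\nu .
\end{equation}
Since $\mathbf{E}_i\pi_i^+(w'')\in\mathcal{I}_i$, we have $\Delta=\Delta q_i$,
and so $\Delta=q_i\Delta q_i$. Therefore $q_i$ commutes with $x_{i-1}^+$, and
\begin{equation}\label{eq:outside}
x_{i-1}^+(1-q_i)=x_i^+(1-q_i).
\end{equation}

Apply Lemma \ref{lem:layer} to the words in \eqref{eq:expand}, in each summand
of $\mathcal{H}$. By the choice of $\delta$,
\[
\big\|g(x_{i-1}^+)(\pi_{i-1}^+(w')\Gamma\otimes1)
-g(x_i^-)(\pi_i^-(w')\Gamma\otimes1)\big\|\le\frac{\eps}{4\Lambda}.
\]
On the other hand, $\psi(x_i^-)q_i=0$ by \eqref{eq:rho}, and
$\pi_i^-(w')\mathbf{E}_i\in\mathcal{I}_i$. So
$\psi(x_i^-)(\pi_i^-(w')\Gamma\otimes1)=0$. Replacing $g$ by $\psi$ in both
terms gives
$\|\psi(x_{i-1}^+)(\pi_{i-1}^+(w')\Gamma\otimes1)\|\le3\eps/(4\Lambda)$. By
\eqref{eq:Delta},
\[
\|\Delta\,\psi(x_{i-1}^+)\|=\|\psi(x_{i-1}^+)\Delta\|\le\tfrac34\eps .
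\]

Suppose that the restriction of $x_{i-1}^+$ to the range of $q_i$ has a spectral
value $\lambda$ with $|\lambda|\ge\rho+\eps$. Take unit vectors $\xi_n$ in this
range with $(x_{i-1}^+-\lambda)\xi_n\to0$. Then
$\psi(x_{i-1}^+)\xi_n-\xi_n\to0$, so $\limsup\|\Delta\xi_n\|\le3\eps/4$. It
follows that $\liminf\|x_i^+\xi_n\|\ge\rho+\eps/4$, contrary to \eqref{eq:rho}.
Thus
\begin{equation}\label{eq:inside}
\|x_{i-1}^+q_i\|\le\rho+\eps .
\end{equation}

Put $h(t)=(|t|-\rho-\eps)_+$. By \eqref{eq:rho} and \eqref{eq:inside}, both
$h(x_{i-1}^+)$ and $h(x_i^+)$ vanish on the range of $q_i$. By
\eqref{eq:outside}, they agree on its complement. So we have the exact equality
$h(x_{i-1}^+)=h(x_i^+)$. Consequently $h(x_0^+)=h(x_r^+)$. This operator
vanishes on the range of $q_r$, and $\mathbf{E}_r\otimes1\le q_r$. Hence
\begin{equation}\label{eq:window}
\|x_0^+(\mathbf{E}_r\otimes1)\|_{\max}\le\rho+\eps ,
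\end{equation}
and this bound does not depend on $r$.

\emph{Step 4: the return to $\cS$.}
Define an isometry $V_1:L^2(\Omega)\to\mathcal{H}$ by $V_1f=(\chi_jf)_j$, and
put $V=V_1V_0$. Then $(\bigoplus_jU_0)V=Vz$ and $\mathbf{E}_rV=V$. By Theorem
\ref{thm:absorb}, $\Psi(y)=V^*yV$ is a unital completely positive map from
$\mathcal{N}$ into $\cS$.

We have $\pi_0^+(a)V=Va$ for $a\in L^\infty$. Lemma \ref{lem:Folner} and the
identity $Q_0^+V_0=V_0P$ give $\|\pi_0^+(P)V-VP\|\le C_1r^{-1/2}$. Hence
\[
\|\Psi(\pi_0^+(w)\mathbf{E}_r)-w\|\le|w|\,C_1r^{-1/2}
\]
for every word $w$. Applying $\Psi\otimes\mathrm{id}_D$ to \eqref{eq:window}, we
obtain
\[
\|x\|_{\max}\le\rho+\eps+\Lambda C_1r^{-1/2}.
\]
Let $r\to\infty$, and then $\eps\to0$.
\end{proof}

\section{The algebra $\mathcal{TC}^\infty_\varphi$}

The next theorem and its corollary complete the proof of Theorem
\ref{thm:intro}.

\begin{thm}\label{thm:main}
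Let $\varphi$ be an analytic self-map of $\mathbb{D}$, and let $X_\varphi$ be
the closed linear span of $\Ti C_\varphi\Ti$. Then $X_\varphi$ is a Hilbert
bimodule over $\Ti$ with inner product $\langle\xi,\xi'\rangle=\xi^*\xi'$, and
$\mathcal{TC}^\infty_\varphi$ is a quotient of its Toeplitz-Pimsner algebra. In
particular, $\mathcal{TC}^\infty_\varphi$ is nuclear.
\end{thm}

\begin{proof}
By Theorem \ref{thm:covariant}, the inner product takes its values in $\Ti$. The
inclusions of $\Ti$ and $X_\varphi$ in $\mathcal{TC}^\infty_\varphi$ form a
representation of $X_\varphi$, and their images generate
$\mathcal{TC}^\infty_\varphi$. The Toeplitz-Pimsner algebra is nuclear by
Theorem \ref{thm:nuclear} and \cite[Theorem 7.2]{K}, and so is its quotient.
\end{proof}

\begin{cor}
For every analytic self-map $\varphi$ of $\mathbb{D}$, the $C^*$-algebra
generated by $C_\varphi$ and any family of Toeplitz operators is exact. In
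particular, $\mathcal{TC}_\varphi$ and $\mathcal{OC}_\varphi$ are exact and
embed in the Cuntz algebra $\mathcal{O}_2$.
\end{cor}

\begin{proof}
These algebras are subalgebras of $\mathcal{TC}^\infty_\varphi$ or quotients of
such subalgebras. Every separable exact $C^*$-algebra embeds in $\mathcal{O}_2$
\cite{KP}.
\end{proof}

\begin{rem}
Theorems \ref{thm:covariant} and \ref{thm:main} remain true if $C_\varphi$ is
replaced by any bounded weighted composition operator $Af=u\cdot(f\circ\varphi)$
on $H^2$. Indeed $AT_z=T_\varphi A$. In the notation of the proof of Theorem
\ref{thm:covariant}, the isometry $U|_{\cK_2}$ is a lifting of $T_\varphi$. The
commutant lifting theorem \cite{SF} gives a bounded operator $V:H^2\to\cK_2$
with $UV=VT_z$ and $(P\otimes E)Vf=Af\otimes1$. Extend it to $L^2$ by
$V(z^{-n}f)=U^{-n}Vf$. The rest of the argument is unchanged.
\end{rem}

Theorem \ref{thm:absorb} also gives a simple test for membership in $\Ti$.

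\begin{cor}\label{cor:super}
If $x$ is a positive operator on $H^2$ with $T_z^*xT_z\le x$, then $x\in\Ti$.
\end{cor}

\begin{proof}
The operators $T_z^{*n}xT_z^n$ decrease strongly to an operator $x_\infty$ with
$T_z^*x_\infty T_z=x_\infty$, which is therefore a Toeplitz operator. Put
$d=(x-T_z^*xT_z)^{1/2}$, identify $\cE$ with $H^2$, and define
$Hf=\sum_{n\ge0}z^{-n-1}\otimes dT_z^nf$. Then $x=x_\infty+H^*H$, and $H$ is a
bounded vector-valued Hankel operator. By the Nehari-Page theorem
\cite[Chapter 2]{Pe}, $H=(1-P)\ba P$ for some $\ba\in L^\infty(\cE)$. So
$H^*H=P\ba^*(1-P)\ba P$, which belongs to $\Ti$ by Theorem \ref{thm:absorb}.
\end{proof}

\begin{ex}
Let $\nu$ be a Carleson measure on $\mathbb{D}$, and define $T_\nu$ on $H^2$ by
$\langle T_\nu f,g\rangle=\int f\overline g\,d\nu$. Since $|z|\le1$, we have
$T_z^*T_\nu T_z\le T_\nu$. Hence $T_\nu\in\Ti$ by Corollary \ref{cor:super}.
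\end{ex}

\begin{ex}
Let $\varphi(z)=(1+z)/2$. Since $|\varphi|<1$ almost everywhere on $\T$, the
operators $C_\varphi T_z^n$ tend strongly to $0$. If $C_\varphi^*C_\varphi$ were
$T_a$ plus a compact operator, this would force $a=0$. But $C_\varphi$ is not
compact, because $\varphi$ has a finite angular derivative at $1$. Thus
\eqref{eq:Jury} fails even modulo compact operators, whereas
$C_\varphi^*C_\varphi\in\Ti$ by Theorem \ref{thm:covariant}.
\end{ex}

\end{document}
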